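\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\PA}{\textnormal{PA}}
\newcommand{\alm}{\mathop{\mathsf{aa}}}
\newcommand{\PAaa}{\PA(\mathsf{aa})}
\newcommand{\PAbox}{\PA^{\Box}}
\newcommand{\muPA}{\mu\PA}
\newcommand{\PCA}{\Pi^1_2\textnormal{-CA}_0}
\newcommand{\Lang}{\mathscr{L}}
\newcommand{\LPA}{\Lang_{\PA}}
\newcommand{\Laa}{\Lang_{\mathsf{aa}}}
\newcommand{\Lbox}{\Lang_{\Box}}
\newcommand{\Lmu}{\Lang_{\mu}}
\newcommand{\Cod}{\textnormal{Cod}}
\newcommand{\Def}{\textnormal{Def}_{\mathsf{aa}}}
\newcommand{\Ind}{\textnormal{Ind}}
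\newcommand{\ack}{\mathrel{\varepsilon}}
\newcommand{\df}[1]{\textbf{#1}}
\newcommand{\tuple}[1]{\langle #1 \rangle}

\title{Induction and stationarity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove that the first-order consequences of $\PAaa$, Peano Arithmetic in stationary logic, are exactly the arithmetical theorems of $\PCA$. This settles the case left open by Schmerl's theorem on finitely determinate models. For the upper bound, we end-extend the first-order part of any countable model of $\PCA$ to a model of $\PAaa$. For the lower bound, we show that $\PAaa$ defines nested least fixed points.
\end{abstract}

\section{Introduction}

The induction scheme of Peano Arithmetic ($\PA$) makes sense in any extension of first-order logic. A stronger logic defines more sets, so induction for its formulae may have new first-order consequences. One would like to know what these consequences are.

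For the quantifier ``there exist uncountably many'' there are none. Every countable model of $\PA$ has an $\omega_1$-like elementary extension, and in such an extension the quantifier just means ``there exist unboundedly many''. Ramsey quantifiers, studied in arithmetic by Macintyre \cite{macintyre}, behave differently. Schmerl and Simpson \cite{schmerlsimpson} proved that they yield precisely the arithmetical theorems of $\Pi^1_1\textnormal{-CA}_0$.

Another classical logic of uncountable structures is \emph{stationary logic}, proposed by Shelah \cite{shelah} and developed by Barwise, Kaufmann and Makkai \cite{bkm}. Its quantifier $\alm s$ is read ``for almost all countable sets $s$'', in the sense of the club filter. The logic is countably compact and has a complete axiomatisation. The corresponding version of Peano Arithmetic is called $\PAaa$.

Even the consistency of $\PAaa$ is not obvious. Its models are uncountable, almost every countable subset of such a model is a proper cut, and yet no proper cut may be definable. Consistency was proved by Schmerl \cite{schmerl} in 1995. He also characterised the first-order theory of those models which are \emph{finitely determinate}, that is, roughly, in which no definable family of countable sets is both stationary and co-stationary. This theory is the first-order part of full second-order arithmetic.

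Finite determinacy is an additional hypothesis, so Schmerl's theorem leaves open the basic problem: what are the first-order consequences of $\PAaa$ itself? In particular, does induction alone already give the strength of second-order arithmetic? To our knowledge, no answer has appeared since.

We solve this problem. An arithmetical sentence follows from $\PAaa$ if and only if it is provable in $\PCA$. Thus $\PAaa$ is strictly stronger than arithmetic with Ramsey quantifiers, and finite determinacy cannot be dropped from Schmerl's theorem.

For the upper bound, we interpret ``almost all cuts satisfy $\phi$'' by a $\Sigma^1_2$ statement: there is a set $Z$ such that the standard cut satisfies $\phi$ in every countable proper elementary extension of $(\mathbb{N},Z)$. A chain of end-extensions, built as in the completeness proof of \cite{bkm}, turns this interpretation into an actual model. The interpretation handles one set variable at a time, and we prove that this is enough. For the lower bound, we compute a least fixed point in each countable cut and show that almost all of these computations agree. This gives a model of the arithmetical $\mu$-calculus, whose strength was determined by M\"ollerfeld \cite{mollerfeld}.

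\section{Preliminaries}

We work in ZFC. Background on models of arithmetic can be found in \cite{kaye} and \cite{kossakschmerl}, on stationary logic in \cite{bkm}, and on second-order arithmetic in \cite{simpson}.

\subsection{Models of $\PA$}

Let $\LPA=\{0,1,+,\times,<\}$, and let $\PA^-$ be the theory of nonnegative parts of discretely ordered rings. For a first-order language $\Lang\supseteq\LPA$, the theory $\PA(\Lang)$ consists of $\PA^-$ and induction for all $\Lang$-formulae. By $\Lang(I)$ or $\Lang(\bar s)$ we mean $\Lang$ with the indicated new unary predicates.

We write $\tuple{x,y}$ for the Cantor pairing function, and $x\ack c$ for ``the $x$-th binary digit of $c$ is $1$''. A set is \df{coded} if it has the form $\{x : x\ack c\}$. A coded subset of $[0,b]$ has a unique code, which is smaller than $2^{b+1}$.

We write $M\preceq_e K$ if $K$ is an elementary end-extension of $M$. A \df{cut} is a nonempty initial segment closed under successor. It is an \df{elementary cut} if it is also an $\LPA$-elementary submodel. Following Kirby and Paris \cite{kirbyparis}, we associate with a proper cut $I$ of $M$ the family
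\[
\Cod(M/I)=\big\{\{x\in I : M\models x\ack c\} : c\in M\big\}.
\]
A model is \df{$\omega_1$-like} if it is uncountable and each of its elements has countably many predecessors. Every countable subset of such a model is bounded.

\subsection{Stationary logic}

The language $\Laa$ extends first-order arithmetic with set variables $s,t,\ldots$, atomic formulae $s(\tau)$ for terms $\tau$, and the quantifier $\alm s$. Set variables range over countable subsets of the model. We say that \df{almost all} countable $S\subseteq M$ have a property if the sets which have it include a closed unbounded (club) family. Then $M\models\alm s\,\phi(s)$ iff $M\models\phi(S)$ for almost all $S$. A property holds for \df{stationarily many} $S$ if its negation does not hold for almost all $S$.

We will use the following standard facts.
\begin{itemize}
\item The club filter is proper and closed under countable intersections.
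\item (\df{Normality}) If for each $a\in M$ almost all $S$ satisfy $P(a,S)$, then almost all $S$ satisfy $P(a,S)$ for all $a\in S$.
\item If $M$ is the union of a continuous increasing chain $(M_\alpha)_{\alpha<\omega_1}$ of countable sets, then almost all $S$ satisfy $P(S)$ iff $\{\alpha : P(M_\alpha)\}$ contains a club in $\omega_1$.
\item If $M\models\PA$ is $\omega_1$-like, then almost all $S$ are proper elementary cuts.
\end{itemize}

\begin{definition}
The theory $\PAaa$ consists of $\PA^-$, the axiom $\alm s\,\exists x\,\neg s(x)$, and the universal closures of
\[
\phi(0,\bar y)\wedge\forall x\big(\phi(x,\bar y)\rightarrow\phi(x+1,\bar y)\big)\rightarrow\forall x\,\phi(x,\bar y)
\]
for all $\Laa$-formulae $\phi$ without free set variables. The family of subsets of $M$ definable by such formulae, with parameters from $M$, is denoted by $\Def(M)$.
\end{definition}

The axiom $\alm s\,\exists x\,\neg s(x)$ says that the model is uncountable. All models of $\PAaa$ are taken with the semantics described above. By the completeness theorem of \cite{bkm}, truth in all these models coincides with provability from $\PAaa$.

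\begin{definition}
A model is \df{finitely determinate} (see \cite{eklofmekler}) if it satisfies all sentences of the form
\[
\alm s_1\ldots\alm s_n\,\forall\bar x\,\big(\alm t\,\phi\ \vee\ \alm t\,\neg\phi\big).
\]
\end{definition}

The following result of \cite{schmerl} will be used only for the comparison made in Corollary \ref{cor_con}.

\begin{theorem}[Schmerl]\label{th_schmerl}
An $\LPA$-sentence holds in all finitely determinate models of $\PAaa$ iff it is provable in second-order arithmetic with full comprehension.
\end{theorem}

\subsection{Comprehension and fixed points}\label{ssec_mu}

The theory $\PCA$ is second-order arithmetic with induction for sets and comprehension for $\Pi^1_2$ formulae, or equivalently for $\Sigma^1_2$ formulae. It proves that every countable structure has a unique satisfaction relation, and it proves the soundness and completeness theorems. It also proves \df{$\Sigma^1_2$-choice} \cite[Theorem VII.6.9]{simpson}:
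\[
\forall n\,\exists Z\,\eta(n,Z)\rightarrow\exists Z\,\forall n\,\eta(n,Z_n)
\]
for $\eta\in\Sigma^1_2$, where $Z_n=\{x:\tuple{x,n}\in Z\}$.

The language $\Lmu$ of the arithmetical $\mu$-calculus (cf.\ \cite{lubarsky}) has number variables and set variables $X,Y,\ldots$. Its formulae are generated from arithmetical atoms and atoms $\tau\in X$ by $\neg$, $\wedge$, $\exists x$, and one further rule. If $\psi(X,x)$ is a formula in which $X$ occurs only positively, then
\[
\tau\in\mu Xx.\psi
\]
is a formula, where $\mu$ binds $X$ and $x$. The formula $\psi$ may have other free variables of both sorts.

\begin{definition}
The theory $\muPA$ consists of $\PA^-$, induction for all $\Lmu$-formulae, and the following axioms, where $\psi$ is as above and $\theta$ is any $\Lmu$-formula:
\begin{enumerate}
\item $\forall x\big(\psi(\mu Xx.\psi,\,x)\rightarrow x\in\mu Xx.\psi\big)$.
\item $\forall x\big(\psi(\theta,x)\rightarrow\theta(x)\big)\rightarrow\forall x\big(x\in\mu Xx.\psi\rightarrow\theta(x)\big)$.
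\end{enumerate}
\end{definition}

The one deep result on which our main theorem depends comes from \cite{mollerfeld}. For this formulation, see \cite[Section 7]{curzidas} or \cite[Theorem 6.12]{curzimelgaard}.

\begin{theorem}[M\"ollerfeld]\label{th_mollerfeld}
Every $\LPA$-sentence provable in $\PCA$ is provable in $\muPA$.
\end{theorem}

If $M\models\PA$ and $\mathcal{Y}$ is any family of subsets of $M$, we evaluate $\Lmu$-formulae in $(M,\mathcal{Y})$ by reading $\tau\in\mu Xx.\psi$ as
\begin{equation}\label{eq_mu}
\forall X\in\mathcal{Y}\ \Big(\forall x\big(\psi(X,x)\rightarrow x\in X\big)\rightarrow\tau\in X\Big).
\end{equation}
This reading preserves the polarity of free set variables. Hence a formula which is positive in $X$ is monotone in $X$, whether or not $(M,\mathcal{Y})$ satisfies $\muPA$.

\section{The strength of $\PAaa$}\label{sec_strength}

Here we state the main theorem and derive it from three results whose proofs occupy the later sections. First we record what the models look like.

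\begin{proposition}\label{prop_like}
Every model of $\PAaa$ is $\omega_1$-like.
\end{proposition}

\begin{proof}
The formula $\alm s\,\forall y<x\ s(y)$ holds exactly when $x$ has countably many predecessors. This is true of $0$ and is preserved by successor, so by induction it is true of every $x$. The model is uncountable by definition.
\end{proof}

\begin{theorem}\label{th_main}
For an $\LPA$-sentence $\sigma$, the following are equivalent:
\begin{enumerate}
\item $\sigma$ holds in every model of $\PAaa$.
\item $\PCA\vdash\sigma$.
\item $\muPA\vdash\sigma$.
\end{enumerate}
\end{theorem}

The lower bound on the strength of $\PAaa$ is provided by the next theorem, proved in Section \ref{sec_fixed}.

\begin{theorem}\label{th_fixed}
If $M\models\PAaa$, then $(M,\Def(M))\models\muPA$.
\end{theorem}

For the upper bound we have to construct models. The usual construction of $\omega_1$-like models is of no use here.

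\begin{example}
Let $M$ be the union of a continuous chain $(M_\alpha)_{\alpha<\omega_1}$ of countable models of $\PA$, obtained by iterating the MacDowell--Specker theorem so that every step is a conservative extension. Then $\Cod(M/M_\alpha)$ consists of the sets definable in $M_\alpha$. By Tarski's theorem, this family contains a satisfaction relation for the $\Sigma_n$ formulae of $M_\alpha$ iff $n$ is standard. Therefore $\omega\in\Def(M)$, and $M\not\models\PAaa$.
\end{example}

We will instead decide in advance which statements are to hold of almost all cuts, and record these decisions by first-order predicates. Let $\Lang_0=\LPA$. Let $\Lang_{n+1}$ extend $\Lang_n$ by a relation symbol $R_\phi$ for each formula $\phi(\bar x)$ of $\Lang_n(I)$ which does not have one yet. The arity of $R_\phi$ is the number of free variables of $\phi$. Put $\Lbox=\bigcup_n\Lang_n$. We write $\Box\phi$ for $R_\phi(\bar x)$ and $\Diamond\phi$ for $\neg\Box\neg\phi$. Note that $\Lbox$ is countable and that $I\notin\Lbox$.

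\begin{definition}
The first-order theory $\PAbox$ consists of $\PA(\Lbox)$ and the universal closures of the following formulae, where $\phi,\phi_i,\psi$ range over $\Lbox(I)$:
\begin{enumerate}
\item[(B1)] $\Box\phi_1\wedge\ldots\wedge\Box\phi_k\rightarrow\Box\psi$, whenever $k\geq0$ and $\phi_1\wedge\ldots\wedge\phi_k\rightarrow\psi$ is logically valid.
\item[(B2)] $\theta\rightarrow\Box\theta$, for every $\Lbox$-formula $\theta$.
\item[(B3)] $\Box I(x)$.
\item[(B4)] $\forall x\,\Box\phi\rightarrow\Box\,\forall x\big(I(x)\rightarrow\phi\big)$.
\item[(B5)] $\Diamond(0=0)\wedge\Box\,\exists x\,\neg I(x)$.
\end{enumerate}
\end{definition}

By (B2), true equations between terms can be moved under $\Box$. Together with (B1), this shows that $\Box$ commutes with the substitution of terms for variables. In particular, if $M\models\PAbox$ and $\phi$ is an $\Lbox(I)$-sentence with parameters from $M$, then ``$M\models\Box\phi$'' is unambiguous, and (B1) applies to such sentences.

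The upper bound rests on the following two theorems, proved in Sections \ref{sec_end} and \ref{sec_cones} respectively.

\begin{theorem}\label{th_end}
Every countable model of $\PAbox$ has an $\omega_1$-like elementary end-extension $M$ such that, for every $\Lbox(I)$-sentence $\phi$ with parameters from $M$,
\begin{equation}\label{eq_correct}
M\models\Box\phi\quad\text{iff}\quad(M,J)\models\phi\text{ for almost all }J.
\end{equation}
The arithmetical reduct of any such $M$ is a model of $\PAaa$.
\end{theorem}

\begin{theorem}\label{th_expansion}
If $(N,\mathcal{S})\models\PCA$, then $N$ expands to a model of $\PAbox$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{th_main}]
Condition 2 implies condition 3 by Theorem \ref{th_mollerfeld}, and condition 3 implies condition 1 by Theorem \ref{th_fixed}.

Suppose that condition 2 fails, and take a countable $(N,\mathcal{S})\models\PCA+\neg\sigma$. By Theorems \ref{th_expansion} and \ref{th_end}, $N$ has an elementary end-extension $M\models\PAaa$. Then $M\models\neg\sigma$, so condition 1 fails.
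\end{proof}

\begin{corollary}\label{cor_con}
The sentence $\textnormal{Con}(\PCA)$ holds in every finitely determinate model of $\PAaa$, but not in every model of $\PAaa$.
\end{corollary}

\begin{proof}
It is provable in full second-order arithmetic, but not in $\PCA$. Apply Theorems \ref{th_schmerl} and \ref{th_main}.
\end{proof}

\begin{corollary}
A countable recursively saturated model of $\PA$ has an elementary end-extension satisfying $\PAaa$ iff it satisfies the arithmetical theorems of $\PCA$.
\end{corollary}

\begin{proof}
The condition is necessary by Theorem \ref{th_main}. If it holds, then by resplendence of countable recursively saturated models \cite[Chapter 15]{kaye}, the model expands to a model of $\PCA$. Now use Theorems \ref{th_expansion} and \ref{th_end}.
\end{proof}

\section{End-extensions of models of $\PAbox$}\label{sec_end}

The proof of Theorem \ref{th_end} has two ingredients:
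\begin{itemize}
\item A countable model of $\PAbox$ has an end-extension in which it has, as a cut, all the properties prescribed by $\Box$.
\item The dependence of a formula on bounded predicates can be summarised by a single number of bounded size. It follows that later extensions preserve the properties of a cut, and that nested occurrences of $\alm$ reduce to $\Box$.
\end{itemize}

\subsection{Extension Lemma}

For an $\Lbox(I)$-formula $\phi(x,\bar y)$, let $H_\phi(\bar y)$ be the formula
\[
\phi(0,\bar y)\wedge\forall x\big(I(x)\wedge\phi(x,\bar y)\rightarrow\phi(x+1,\bar y)\big),
\]
and let $\Ind_\phi$ be the sentence
\[
\forall\bar y\,\Big(H_\phi(\bar y)\rightarrow\forall x\big(I(x)\rightarrow\phi(x,\bar y)\big)\Big).
\]
It expresses induction along $I$. The formula $\phi$ may mention $I$, and the parameters $\bar y$ need not belong to $I$.

\begin{lemma}\label{lem_ind}
$\PAbox\vdash\Box\,\Ind_\phi$ for every $\Lbox(I)$-formula $\phi$.
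\end{lemma}

\begin{proof}
Let $\chi(x)$ be $\forall\bar y\,(H_\phi(\bar y)\rightarrow\phi(x,\bar y))$. Both $\chi(0)$ and $I(x)\wedge\chi(x)\rightarrow\chi(x+1)$ are logically valid. By (B1) and (B3), we get $\Box\chi(0)$ and $\Box\chi(x)\rightarrow\Box\chi(x+1)$. Since $\Box\chi(x)$ is an $\Lbox$-formula, induction gives $\forall x\,\Box\chi(x)$. By (B4), $\Box\,\forall x(I(x)\rightarrow\chi(x))$. The sentence under this box is logically equivalent to $\Ind_\phi$.
\end{proof}

The next lemma adapts to our setting the omitting types step of the completeness proof in \cite{bkm}.

\begin{lemma}[Extension Lemma]\label{lem_extension}
Let $M\models\PAbox$ be countable, and let $\psi$ be an $\Lbox(I)$-sentence with parameters from $M$ such that $M\models\Diamond\psi$. Then $M$ has a countable proper elementary end-extension $K$ such that:
\begin{itemize}
\item $(K,M)\models\psi$.
\item $(K,M)\models\phi$ whenever $\phi$ has parameters from $M$ and $M\models\Box\phi$.
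\end{itemize}
\end{lemma}

\begin{proof}
In the language $\Lbox(I)$ with constants for the elements of $M$, let
\[
\Gamma=\{\phi : M\models\Box\phi\}\cup\{\psi\}.
\]
A sentence $\chi$ is consistent with $\Gamma$ iff $M\models\Diamond(\chi\wedge\psi)$. Indeed, if $\chi$ is inconsistent with $\Gamma$, then $M\models\Box\neg(\chi\wedge\psi)$ by (B1). Conversely, if $M\models\Box\neg(\chi\wedge\psi)$, then $\Gamma$ contains both $\neg(\chi\wedge\psi)$ and $\psi$. In particular, $\Gamma$ is consistent.

We claim that the type
\[
p(x)=\{I(x)\}\cup\{x\neq b : b\in M\}
\]
is not isolated over $\Gamma$. Suppose that $\exists x(I(x)\wedge\chi(x))$ is consistent with $\Gamma$. By the previous paragraph and (B1),
\[
M\models\neg\Box\,\forall x\big(I(x)\rightarrow\neg(\chi(x)\wedge\psi)\big).
\]
By (B4), there is $b\in M$ with $M\models\Diamond(\chi(b)\wedge\psi)$. So $\chi(b)$ is consistent with $\Gamma$, and $\chi$ does not isolate $p$.

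Let $(K,I^K)$ be a countable model of $\Gamma$ omitting $p$. By (B2), $\Gamma$ contains the elementary diagram of $M$, so we may assume that $M\preceq K$. By (B3) and the omission of $p$, we have $I^K=M$. By (B5), $K\neq M$. Finally, by Lemma \ref{lem_ind}, $(K,M)$ satisfies induction along $I$ for the formula $\forall y<x\ I(y)$. Hence $M$ is an initial segment of $K$.
\end{proof}

\subsection{Reduction Lemma}

The argument of this subsection is a decomposition in the style of Feferman and Vaught \cite{fefermanvaught}. We will apply it to structures with a predicate for a cut, so we cannot assume full induction.

\begin{definition}
Let $\Lang\supseteq\LPA$, and let $\mathfrak{B}$ be an $\Lang$-structure whose arithmetical reduct satisfies $\PA$. An elementary cut $J$, not necessarily proper, is \df{good} for $\mathfrak{B}$ if for every $b\in J$, every subset of $[0,b]$ definable in $\mathfrak{B}$ with parameters is coded.
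\end{definition}

Let $\bar s=s_1,\ldots,s_m$ be unary predicates outside $\Lang$. A formula of $\LPA(\bar s)$ is \df{local} if it is built from $\LPA$-formulae and atoms $s_i(v)$ by connectives and bounded quantifiers $\exists u\leq v$.

\begin{lemma}[Reduction Lemma]\label{lem_reduction}
For every $\Lang(\bar s)$-formula $\phi(\bar x)$, there are an $\Lang$-formula $F(\bar x,z,v)$, a local formula $\phi^*(v)$, and a function $g$, definable and provably total in $\PA$, with the following property. If $J$ is good for $\mathfrak{B}$, $a\in J$, and $\bar b$ is any tuple from $\mathfrak{B}$, then:
\begin{enumerate}
\item There is exactly one $v$ such that $\mathfrak{B}\models F(\bar b,a,v)$, and $v\leq g(a)$.
\item For this $v$ and for arbitrary sets $S_1,\ldots,S_m\subseteq[0,a)$,
\[
(\mathfrak{B},\bar S)\models\phi(\bar b)\leftrightarrow\phi^*(v).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
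We use induction on $\phi$.

If $\phi$ is an atomic $\Lang$-formula, let $F$ be $(\phi\wedge v=1)\vee(\neg\phi\wedge v=0)$, let $\phi^*$ be $v=1$, and let $g(z)=1$.

If $\phi$ is $s_i(\tau(\bar x))$, let $F$ be $v=\min(\tau(\bar x),z)$, let $\phi^*$ be $s_i(v)$, and let $g(z)=z$. This works because $S_i$ has no elements $\geq a$.

For a negation, keep $F$ and $g$, and negate the local formula.

If $\phi$ is $\phi_1\wedge\phi_2$, let $F$ say that $v=\tuple{v_1,v_2}$ for some $v_1,v_2$ satisfying $F_1(\bar x,z,v_1)$ and $F_2(\bar x,z,v_2)$. Put $g(z)=\tuple{g_1(z),g_2(z)}$ and
\[
\phi^*(v):=\exists v_1\leq v\,\exists v_2\leq v\,\big(v=\tuple{v_1,v_2}\wedge\phi_1^*(v_1)\wedge\phi_2^*(v_2)\big).
\]

Finally, let $\phi$ be $\exists y\,\psi(\bar x,y)$, and let $F_0,\psi^*,g_0$ be given for $\psi$. Put $g(z)=2^{g_0(z)+1}$ and
\begin{align*}
F(\bar x,z,v)&:=\forall u\,\big(u\ack v\leftrightarrow\exists y\,F_0(\bar x,y,z,u)\big),\\
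\phi^*(v)&:=\exists u\leq v\,\big(u\ack v\wedge\psi^*(u)\big).
\end{align*}
The set $U=\{u:\mathfrak{B}\models\exists y\,F_0(\bar b,y,a,u)\}$ is a definable subset of $[0,g_0(a)]$. Since $J$ is elementary, $g_0(a)\in J$. Thus $U$ has a unique code $v$, and $v\leq g(a)$. By the induction hypothesis, $\psi(\bar b,y)$ holds for some $y$ iff $\psi^*(u)$ holds for some $u\in U$. This is what $\phi^*(v)$ says.
\end{proof}

We first draw a simple consequence, for which we claim no novelty.

\begin{corollary}\label{cor_absolute}
Let $K\preceq_e K'$ be models of $\PA(\Lang)$, and let $S$ be a bounded subset of $K$. Then $(K,S)\preceq(K',S)$.
\end{corollary}

\begin{proof}
Each of the two models is a good cut for itself. Fix $a\in K$ with $S\subseteq[0,a)$, an $\Lang(s)$-formula $\phi$, and $\bar b\in K$. By elementarity, the same $v\in K$ satisfies $F(\bar b,a,v)$ in both models. As $\phi^*$ is local and $K\preceq_e K'$, the sentence $\phi^*(v)$ has the same truth value in $(K,S)$ and in $(K',S)$. Hence so does $\phi(\bar b)$.
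\end{proof}

\subsection{The proof of the end-extension theorem}

\begin{proof}[Proof of Theorem \ref{th_end}]
Let $M_0\models\PAbox$ be countable.

\paragraph*{The chain}
We build a continuous chain $(M_\alpha)_{\alpha<\omega_1}$ of countable proper elementary end-extensions. All universes will be subsets of a fixed set $W\supseteq M_0$ of size $\aleph_1$. There are $\aleph_1$ sentences $\psi$ of $\Lbox(I)$ with parameters from $W$. As in \cite{bkm}, we assign to them pairwise disjoint stationary sets $E_\psi\subseteq\omega_1$.

Suppose that $M_\alpha$ is given. If $\alpha\in E_\psi$, the parameters of $\psi$ lie in $M_\alpha$, and $M_\alpha\models\Diamond\psi$, we obtain $M_{\alpha+1}$ by applying Lemma \ref{lem_extension} to $\psi$. Otherwise we apply that lemma to the sentence $0=0$, which is allowed by (B5). At limit stages we take unions. The union $M$ of the chain is $\omega_1$-like and is an elementary end-extension of every $M_\alpha$.

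Since $M_\alpha$ is bounded in $M_{\alpha+1}$, Corollary \ref{cor_absolute} gives
\[
(M_{\alpha+1},M_\alpha)\preceq(M,M_\alpha).
\]
Let $\phi$ have parameters in $M_\beta$. If $M\models\Box\phi$, then for all $\alpha\geq\beta$ we have $M_\alpha\models\Box\phi$, and hence $(M,M_\alpha)\models\phi$. If $M\models\neg\Box\phi$, then $M_\alpha\models\Diamond\neg\phi$ for all $\alpha\geq\beta$. In that case $(M,M_\alpha)\models\neg\phi$ for all $\alpha$ in the stationary set $E_{\neg\phi}\setminus\beta$. This proves (\ref{eq_correct}).

\paragraph*{Elimination of the quantifier}
Now let $M$ be any $\omega_1$-like model of $\PAbox$ satisfying (\ref{eq_correct}). We first observe that almost all $J$ are good for $(M,J)$. By Lemma \ref{lem_ind} and closure under countable intersections, almost all $J$ are elementary cuts such that $(M,J)$ satisfies every sentence $\Ind_\phi$. For such $J$ and any $\Lbox(I)$-formula $\eta$, induction along $J$ applied to
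\[
\exists c\,\forall u\,\big(u\ack c\leftrightarrow u<x\wedge\eta(u,\bar y)\big)
\]
provides the required codes.

We claim that for every $\Laa$-formula $\phi(\bar x,\bar s)$, there is a first-order formula of $\Lbox(\bar s)$ which is equivalent to $\phi$ in $M$ for all values of $\bar x$ and all countable values of $\bar s$. We use induction on $\phi$. Only the case
\[
\phi=\alm t\,\psi(\bar x,\bar s,t)
\]
needs an argument. By the induction hypothesis, and after renaming $t$ to $I$, we may treat $\psi$ as a formula of $\Lang(\bar s)$, where $\Lang=\Lbox(I)$. Let $F,\psi^*,g$ be given by Lemma \ref{lem_reduction}. Note that $F$ does not mention $\bar s$, and $\psi^*$ does not mention $I$.

Fix $\bar b\in M$ and countable sets $\bar S$. Let $a$ be any element with $S_i\subseteq[0,a)$ for all $i$; such elements exist because $M$ is $\omega_1$-like. Almost all $J$ contain $a$ and are good for $(M,J)$. For each of them there is a unique $v_J$ with $(M,J)\models F(\bar b,a,v_J)$. Moreover, $v_J\leq g(a)$ and
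\[
M\models\psi(\bar b,\bar S,J)\quad\text{iff}\quad(M,\bar S)\models\psi^*(v_J).
\]
Let
\[
V=\{v\in M : M\models\Diamond F(\bar b,a,v)\}.
\]
By (\ref{eq_correct}), $v\in V$ iff $v=v_J$ for stationarily many $J$. The interval $[0,g(a)]$ is countable, and a countable union of nonstationary families is nonstationary. Therefore $v_J\in V$ for almost all $J$.

If every $v\in V$ satisfies $\psi^*$, it follows that $\psi(\bar b,\bar S,J)$ holds for almost all $J$. If some $v\in V$ does not, then $\psi(\bar b,\bar S,J)$ fails for stationarily many $J$. This applies to every bound $a$, so $\phi$ is equivalent to the $\Lbox(\bar s)$-formula
\[
\exists z\,\Big(\bigwedge_i\forall y\big(s_i(y)\rightarrow y<z\big)\ \wedge\ \forall v\big(\Diamond F(\bar x,z,v)\rightarrow\psi^*(v)\big)\Big).
\]
The claim is proved.

In particular, every $\Laa$-formula without free set variables is equivalent in $M$ to an $\Lbox$-formula, and so satisfies induction. Since $M$ is uncountable, its arithmetical reduct is a model of $\PAaa$.
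\end{proof}

\section{The expansion}\label{sec_cones}

In this section we prove Theorem \ref{th_expansion}. Fix $(N,\mathcal{S})\models\PCA$. We reason inside this model and write $\mathbb{N}$ for its natural numbers. Sets, countable structures, satisfaction relations and Turing reducibility $\leq_T$ are all understood in its sense.

\begin{definition}
For a set $Z$, a \df{$Z$-extension} is a countable proper elementary extension $K$ of the structure $(\mathbb{N},0,1,+,\times,<,Z)$.
\end{definition}

We include in the code of $K$ the embedding of $\mathbb{N}$ and the satisfaction relations of both structures. Then ``$K$ is a $Z$-extension'' is an arithmetical condition on $K$ and $Z$. We identify $\mathbb{N}$ with its image in $K$.

Every set $Z$ has a $Z$-extension. Indeed, add to the elementary diagram of $(\mathbb{N},Z)$ the sentences $c>n$ for $n\in\mathbb{N}$. Each finite part of this theory holds in $(\mathbb{N},Z)$ for a suitable value of $c$, so the completeness theorem applies.

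Let $K$ be a $Z$-extension. A relation $B\leq_T Z$ is definable in $(\mathbb{N},Z)$, and we let $B^K$ be the relation defined by the same formula in $K$. By elementarity, $B^K$ does not depend on the choice of the formula. If $Z\leq_T Y$ and $K$ is a $Y$-extension, then replacing the predicate of $K$ with $Z^K$ produces a $Z$-extension. This replacement does not change $B^K$ for any $B\leq_T Z$.

\begin{proof}[Proof of Theorem \ref{th_expansion}]
By external recursion on $n$, we interpret the symbols of $\Lang_n$ by relations belonging to $\mathcal{S}$. Suppose that this has been done for $\Lang_n$, and let $\phi(\bar x)$ be an $\Lang_n(I)$-formula. Let $\bar B$ be the interpretations of the finitely many symbols from $\Lang_n\setminus\LPA$ which occur in $\phi$. Say that $Z$ \df{secures} $\phi(\bar a)$ if all relations in $\bar B$ are recursive in $Z$ and
\[
(K,\bar B^K,\mathbb{N})\models\phi(\bar a)\quad\text{for every $Z$-extension $K$},
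\]
where $\mathbb{N}$ interprets $I$. This is a $\Pi^1_1$ condition on $Z$, $\bar B$ and $\bar a$. By $\Sigma^1_2$-comprehension, we can interpret $R_\phi$ as
\[
\{\bar a : \text{some $Z$ secures }\phi(\bar a)\}.
\]
This completes the recursion. The remarks preceding the proof give the following \emph{persistence} property: if $Z$ secures $\phi(\bar a)$ and $Z\leq_T Y$, then $Y$ secures $\phi(\bar a)$.

All the new relations belong to $\mathcal{S}$, so the expansion satisfies $\PA(\Lbox)$. We check the remaining axioms.

\emph{Axiom (B1).} Suppose that $Z_i$ secures $\phi_i(\bar a)$ for $1\leq i\leq k$. Let $Y$ be the join of these sets and of the relations occurring in $\psi$. By persistence, every $Y$-extension satisfies all the $\phi_i(\bar a)$. Hence it satisfies $\psi(\bar a)$, and $Y$ secures $\psi(\bar a)$.

\emph{Axiom (B2).} Suppose that $\theta(\bar a)$ is true and does not mention $I$. Let $Z$ be the join of the relations $\bar B$ occurring in $\theta$. For every $Z$-extension $K$, we have $(\mathbb{N},\bar B)\preceq(K,\bar B^K)$. Thus $Z$ secures $\theta(\bar a)$.

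\emph{Axiom (B3).} Every set secures $I(a)$ for every $a\in\mathbb{N}$.

\emph{Axiom (B4).} Suppose that for every $n$, some set secures $\phi(n,\bar a)$. By $\Sigma^1_2$-choice, there is $Z$ such that $Z_n$ secures $\phi(n,\bar a)$ for every $n$. By persistence, $Z$ secures all these sentences. Since $I$ is interpreted by $\mathbb{N}$, the set $Z$ secures $\forall x(I(x)\rightarrow\phi(x,\bar a))$.

\emph{Axiom (B5).} No set $Z$ secures $0\neq0$, because $Z$-extensions exist. Every set secures $\exists x\,\neg I(x)$, because they are proper.
\end{proof}

In the resulting models, finite determinacy fails for one explicit formula. Consequently, it does not follow from $\PAaa$ together with any arithmetical sentences consistent with that theory.

\begin{proposition}
Every model of $\PAaa$ has the same first-order theory as some model of $\PAaa$ which is not finitely determinate.
\end{proposition}

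\begin{proof}
By Theorem \ref{th_main} and compactness, the given first-order theory is the theory of $N$ for some countable $(N,\mathcal{S})\models\PCA$. Expand $N$ as above, and let $M$ be given by Theorem \ref{th_end}. Let $\delta$ be the $\LPA(I)$-sentence saying that the subsets of $I$ coded in the ambient model are closed under the Turing jump, as computed in $I$. By (\ref{eq_correct}) and elementarity, it is enough to show that no set secures $\delta$ or $\neg\delta$.

Work in $(N,\mathcal{S})$. Fix $Z$, and let $D$ be the elementary diagram of $(\mathbb{N},Z)$. The MacDowell--Specker construction of a conservative extension of $(\mathbb{N},Z)$ is arithmetical in $D$. It gives a $Z$-extension in which the coded subsets of $\mathbb{N}$ are exactly the sets definable in $(\mathbb{N},Z)$. This extension satisfies $\delta$.

On the other hand, add to $D$ the sentences $n\ack c$ for $n\in D$ and $\neg(n\ack c)$ for $n\notin D$. This theory is consistent and recursive in $D$, so Henkin's construction gives a model whose satisfaction relation is recursive in the jump $D'$. This model is a $Z$-extension. It codes $D$, but all subsets of $\mathbb{N}$ coded in it are recursive in $D'$. So it does not code $D''$, and $\delta$ fails in it.
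\end{proof}

\section{Fixed points}\label{sec_fixed}

It remains to prove Theorem \ref{th_fixed}. Fix $M\models\PAaa$ and put $\mathcal{X}=\Def(M)$. By Proposition \ref{prop_like}, almost all countable subsets of $M$ are proper elementary cuts. In this section, $I$ ranges over such cuts.

If $A\in\mathcal{X}$, then induction in $M$ shows that $A\cap[0,b)$ is coded for every $b$. Taking $b$ above $I$, we obtain
\begin{equation}\label{eq_coded}
A\cap I\in\Cod(M/I).
\end{equation}

For an $\Lmu$-formula $\phi$, elements $\bar a\in I$ and sets $\bar A$, we write $I\models\phi(\bar a,\bar A)$ if $\phi$ holds of $\bar a$ and the sets $A_i\cap I$ in the structure $(I,\Cod(M/I))$, under the reading (\ref{eq_mu}). We do not assume that this structure satisfies $\muPA$.

For fixed $\phi$ and $\bar A\in\mathcal{X}$, the relation $I\models\phi(\bar a,\bar A)$ is expressed by an $\Laa$-formula whose only free set variable stands for $I$. To obtain it, we restrict the number quantifiers to $I$, replace the set quantifiers in (\ref{eq_mu}) with quantifiers over codes, and substitute the definitions of the sets $\bar A$.

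\begin{lemma}[Reflection Lemma]\label{lem_reflection}
For every $\Lmu$-formula $\phi$ and all $\bar a\in M$ and $\bar A\in\mathcal{X}$, almost all $I$ satisfy the equivalence
\[
(M,\mathcal{X})\models\phi(\bar a,\bar A)\quad\text{iff}\quad I\models\phi(\bar a,\bar A).
\]
Moreover, if $\psi(X,x)$ is positive in $X$ and has parameters from $M$ and $\mathcal{X}$, then there is a least $B\in\mathcal{X}$ such that $(M,\mathcal{X})\models\forall x(\psi(B,x)\rightarrow x\in B)$.
\end{lemma}

\begin{proof}
We prove the equivalence by induction on $\phi$, for all parameters at once. The second assertion will be obtained in the step for $\mu$.

The atomic and Boolean cases are immediate. Suppose that $\phi$ is $\exists y\,\eta(y)$. If it holds in $(M,\mathcal{X})$ with a witness $b$, then almost all $I$ contain $b$ and satisfy $\eta(b)$. If it fails, then for each $b$ almost all $I$ satisfy $\neg\eta(b)$. By normality, almost all $I$ satisfy $\forall y\,\neg\eta(y)$.

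Now let $\phi$ be $\tau\in\mu Xx.\psi(X,x)$. We fix the parameters and omit them from the notation. Call $B\in\mathcal{X}$ \emph{closed} if
\[
(M,\mathcal{X})\models\forall x\big(\psi(B,x)\rightarrow x\in B\big).
\]
Call $Y\in\Cod(M/I)$ \emph{$I$-closed} if $I\models\forall x(\psi(Y,x)\rightarrow x\in Y)$. Let $P_I$ be the intersection of all $I$-closed sets, one of which is $I$ itself. Thus $P_I$ is the value of $\mu Xx.\psi$ in $(I,\Cod(M/I))$. Define
\[
P=\{b\in M : b\in P_I\text{ for almost all }I\}.
\]
By the remarks preceding the lemma, $P\in\mathcal{X}$. By normality,
\begin{equation}\label{eq_lower}
P\cap I\subseteq P_I\quad\text{for almost all }I.
\end{equation}

\paragraph*{$P$ is contained in every closed set}
Let $B\in\mathcal{X}$ be closed. By the induction hypothesis for $\psi$ and normality, almost all $I$ agree with $(M,\mathcal{X})$ about $\psi(B,b)$ for all $b\in I$. For these $I$, the set $B\cap I$ is $I$-closed; it belongs to $\Cod(M/I)$ by (\ref{eq_coded}). Hence
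\begin{equation}\label{eq_upper}
P_I\subseteq B\cap I\quad\text{for almost all }I.
\end{equation}
It follows that $P\subseteq B$.

\paragraph*{$P$ is closed}
Suppose that $(M,\mathcal{X})\models\psi(P,b)$. Since $P\in\mathcal{X}$, the induction hypothesis applies with $P$ as a parameter. So almost all $I$ contain $b$, satisfy $I\models\psi(P,b)$, and satisfy the inclusion in (\ref{eq_lower}). Fix such an $I$, and let $Y$ be $I$-closed. Then
\[
P\cap I\subseteq P_I\subseteq Y.
\]
As $\psi$ is positive in $X$, we get $I\models\psi(Y,b)$, and therefore $b\in Y$. Since $Y$ was arbitrary, $b\in P_I$. This holds for almost all $I$, so $b\in P$.

\medskip

We have shown that $P$ is the least closed set. Hence it is the value of $\mu Xx.\psi$ in $(M,\mathcal{X})$. Combining (\ref{eq_lower}) with (\ref{eq_upper}) for $B=P$, we get $P_I=P\cap I$ for almost all $I$. This gives the required equivalence for $\phi$.
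\end{proof}

\begin{proof}[Proof of Theorem \ref{th_fixed}]
Let $\theta(x)$ be an $\Lmu$-formula with parameters from $M$ and $\mathcal{X}$. By Lemma \ref{lem_reflection},
\[
\{b : (M,\mathcal{X})\models\theta(b)\}=\{b : I\models\theta(b)\text{ for almost all }I\},
\]
so this set belongs to $\mathcal{X}$. Therefore $(M,\mathcal{X})$ satisfies induction for all $\Lmu$-formulae.

By the second assertion of the lemma, $\mu Xx.\psi$ denotes the least closed member of $\mathcal{X}$. Its closure is the first fixed-point axiom. The second axiom follows from its minimality, because every $\theta$ defines a member of $\mathcal{X}$.
\end{proof}

This completes the proof of Theorem \ref{th_main}.

\section{Questions}

We close with two problems which our arguments do not decide.

\begin{enumerate}
\item Without finite determinacy, $\PAaa$ has the first-order strength of $\PCA$. With it, the theory has the strength of full comprehension. It would be interesting to find the intermediate levels.

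\emph{For $n\geq3$, is there a natural fragment of the finite determinacy scheme which, added to $\PAaa$, yields exactly the arithmetical theorems of $\Pi^1_n\textnormal{-CA}_0$?}

\item Theorem \ref{th_fixed} shows that $\Def(M)$ is closed under nested positive inductive definitions. Our construction of models uses $\Sigma^1_2$-comprehension instead, and the two bounds meet only through Theorem \ref{th_mollerfeld}.

\emph{Is there $M\models\PAaa$ such that every member of $\Def(M)$ is definable in $(M,\Def(M))$ by an $\Lmu$-formula with number parameters only?}
\end{enumerate}

\section*{Appendix -- a list of notation}

\begin{itemize}
\item $x\ack c$ means that the $x$-th binary digit of $c$ is $1$.
\item $\Cod(M/I)$ is the family of traces on $I$ of sets coded in $M$.
\item $\Def(M)$ is the family of subsets of $M$ definable in stationary logic with number parameters.
\item $\Laa$ is the language of arithmetic in stationary logic, and $\Lmu$ is the language of arithmetic with nested least fixed points.
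\item $\Lbox$ is the first-order language with a predicate $\Box\phi$ for each $\Lbox(I)$-formula $\phi$. The formula $\Diamond\phi$ is $\neg\Box\neg\phi$.
\item $\Ind_\phi$ is the sentence expressing induction for $\phi$ along $I$.
\end{itemize}

\end{document}
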